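\documentclass[a4paper,12pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title{The growing modes of the stretch-fold-shear map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the stretch-fold-shear operator of Bayly and Childress, with shear~$\alpha>0$, has exactly~$\lceil 2\alpha/\pi\rceil-1$ eigenvalues of modulus greater than~$1$. This proves the conjecture that a growing mode exists for every~$\alpha>\pi/2$, which Pramy, Mestel and Gilbert had verified by computer for~$\alpha\leq 5$. We also show that these eigenvalues equidistribute on the circle of radius~$\sqrt2$ as~$\alpha\to\infty$, and that they persist under weak diffusion, so that the model is a fast dynamo precisely when~$\alpha>\pi/2$.
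\end{abstract}

\maketitle

\section{Introduction}

This note deals with lower bounds for the spectrum of a sum of two weighted composition operators. For positive weights, a leading eigenvalue is supplied by Perron--Frobenius theory~\cite{Baladi}. For oscillating weights there are efficient tools to bound the spectral radius from above~\cite{Tsujii,Faure}, but it is usually difficult to show that a given operator has any large eigenvalue.

This is the question asked in kinematic dynamo theory, where an eigenvalue outside the unit disc corresponds to an exponentially growing magnetic field; see the book~\cite{CG}. We answer it for one of the basic models of the subject, for all values of the parameter. We first state three results on this model, and then the identity from which they are derived.

\subsection{The number of growing modes}

Let~$I=[-1,1]$ and~$\alpha>0$. The stretch-fold-shear map of Bayly and Childress~\cite{BC87,BC88} acts on~$I^2\times\R$. It consists of the folded baker's map
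$$ (x,y)\mapsto \begin{cases} (\frac{x-1}2,\,1+2y) & (y<0),\\ (\frac{1-x}2,\,1-2y) & (y\geq0),\end{cases} $$
followed by the shear~$z\mapsto z+\alpha x$. A magnetic field~$b(x)\e^{iz}$ directed along the~$y$-axis is carried to a field of the same form, with~$b$ replaced by
$$ T_\alpha b(x)=\begin{cases} 2\e^{-i\alpha x}\,b(1+2x) & (x<0),\\ -2\e^{-i\alpha x}\,b(1-2x) & (x\geq0).\end{cases} $$
Other wavenumbers in~$z$ amount to rescaling~$\alpha$. The iterates~$T_\alpha^nb$ oscillate on ever finer scales, and following~\cite{BC89,GilbertI} one studies instead the adjoint of~$T_\alpha$ in~$L^2(I)$. This is the \emph{stretch-fold-shear operator}
\begin{equation}\label{eq:def-S}
S_\alpha c(x)=\e^{i\alpha(x-1)/2}\,c\Big(\frac{x-1}2\Big)-\e^{i\alpha(1-x)/2}\,c\Big(\frac{1-x}2\Big).
\end{equation}
We let it act on the Banach space~$\cA$ of functions continuous on the disc~$\{|x|\leq2\}\subset\C$ and holomorphic inside, on which it is compact. A generalized eigenfunction with non-zero eigenvalue lies in the range of every power of~$S_\alpha$, hence is entire, so the choice of the disc plays no role. Eigenvalues are always counted with algebraic multiplicity, and~$\rho(\alpha)$ denotes the spectral radius.

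One eigenfunction is known explicitly, and is easily checked from~\eqref{eq:def-S}:
\begin{equation}\label{eq:sigma}
\sigma(x)=\sin(\alpha(x-1)),\qquad S_\alpha\sigma=\e^{-i\alpha}\sigma.
\end{equation}
Thus~$\rho(\alpha)\geq1$, and growth of the field requires a strict inequality. The spectrum has been studied numerically in~\cite{BC89,CG,GilbertI}, and it is conjectured that~$\rho(\alpha)>1$ for every~$\alpha>\pi/2$; see~\cite{PMG}. To our knowledge the best result is that of Pramy, Mestel and Gilbert~\cite{PMG}, who gave a computer-assisted proof for~$\pi/2<\alpha\leq5$.

We prove the conjecture, and determine the number of growing modes. Throughout, we write
$$ N=N(\alpha):=\lceil 2\alpha/\pi\rceil-1 $$
for the number of integers~$k\geq1$ with~$k\pi/2<\alpha$.

\begin{theorem}\label{th:count}
For all~$\alpha>0$, the operator~$S_\alpha$ has exactly~$N$ eigenvalues of modulus greater than~$1$. Its only eigenvalue of modulus~$1$ is~$\e^{-i\alpha}$, which is double if~$2\alpha/\pi$ is an integer and simple otherwise. We have~$\rho(\alpha)=1$ for~$\alpha\leq\pi/2$, and
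\begin{equation}\label{eq:explicit}
\log\rho(\alpha)\geq\frac1{16}\Big(1-\frac{\pi^2}{4\alpha^2}\Big)\qquad(\alpha>\pi/2).
\end{equation}
\end{theorem}

We denote the eigenvalues of modulus greater than~$1$ by~$\lambda_1,\dotsc,\lambda_N$.

\subsection{Large shear}

The operator~$\frac12S_\alpha$ is the transfer operator of the tent map, twisted by a weight of modulus~$1$ which oscillates quickly when~$\alpha$ is large. For the analogous operators over the doubling map, Tsujii~\cite{Tsujii} and Faure~\cite{Faure} showed, under a generic condition on the phase, that the spectral radius is at most~$1/\sqrt2+o(1)$. Arnoldi~\cite{Arnoldi} obtained an upper bound of Weyl type for the number of eigenvalues. These arguments do not produce any eigenvalue.

For~$S_\alpha$ the corresponding radius is~$\sqrt2$. We show that it is reached in the limit, and in fact by almost all the growing modes.

\begin{theorem}\label{th:large}
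There is an absolute constant~$C$ such that, for all large~$\alpha$,
\begin{equation}\label{eq:moduli}
\sum_{j=1}^N\big||\lambda_j|-\sqrt2\big|\leq C(\log\alpha)^3
\end{equation}
and
\begin{equation}\label{eq:radius}
\sqrt2-C\frac{(\log\alpha)^3}{\alpha}\leq\rho(\alpha)\leq\sqrt2+\frac C{\log\alpha}.
\end{equation}
As~$\alpha\to\infty$, the measures~$\frac1N\sum_j\delta_{\lambda_j}$ converge weakly to the uniform probability measure on the circle~$\{|\lambda|=\sqrt2\}$.
\end{theorem}

In particular the growth rate~$\log\rho(\alpha)$ tends to~$\frac12\log2$, which is half the topological entropy of the baker's map.

\subsection{Weak diffusion}

Let~$H_\eps=\exp(\eps\partial_x^2)$ be the heat semigroup on~$I$, with Dirichlet (insulating), Neumann (perfectly conducting) or periodic boundary conditions. At magnetic diffusivity~$\eps>0$, one step of the model is given by the compact operator~$\e^{-\eps}H_\eps T_\alpha$ on~$L^2(I)$. Let~$\rho(\alpha,\eps)$ be its spectral radius. The model is called a \emph{fast dynamo} if~$\liminf_{\eps\to0}\rho(\alpha,\eps)>1$.

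Fast dynamo action in this model is supported by the computations of~\cite{BC87,BC88}, and by Gilbert's formal asymptotic analysis of the three boundary conditions~\cite{GilbertII}. Coti Zelati, Sorella and Villringer~\cite{CSV1,CSV2} have recently used the stretch-fold-shear mechanism to construct flows on the three-torus which are fast dynamos. They work in a limit of strong stretching, where the operator approaches one of rank~$1$. In the present model the stretching factor is fixed, and no such limit is available.

\begin{theorem}\label{th:diffusion}
Fix~$\alpha>0$ and one of the three boundary conditions. Let~$r>1$ be smaller than all the~$|\lambda_j|$. For~$\eps>0$ small enough, $\e^{-\eps}H_\eps T_\alpha$ has exactly~$N$ eigenvalues of modulus greater than~$r$, and they converge to~$\overline{\lambda_1},\dotsc,\overline{\lambda_N}$ as~$\eps\to0$. In particular, the model is a fast dynamo if and only if~$\alpha>\pi/2$, and in that case
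$$ \lim_{\eps\to0}\rho(\alpha,\eps)=\rho(\alpha). $$
\end{theorem}

As in~\cite{CSV1}, diffusion is handled by the perturbation theorem of Keller and Liverani~\cite{KL}. Some care is needed at the boundary in order to reach every eigenvalue outside the unit circle.

\subsection{An energy identity}

From now on we write~$S=S_\alpha$, and~$\|\cdot\|$ and~$\langle\cdot,\cdot\rangle$ denote the norm and inner product of~$L^2(I)$, the latter being linear in its first argument. For~$c\in C^2(I)$, define
$$ Pc=c''+\alpha^2c,\qquad Q(c)=\alpha^2\|c\|^2-\|c'\|^2. $$
Let~$f(y)=\e^{i\alpha y}c(y)$, let~$f_+$ and~$f_-$ be the even and odd parts of~$f$, and put
$$ Dc(x)=(f_+'-2i\alpha f_-)\Big(\frac{x-1}2\Big). $$

\begin{theorem}\label{th:identity}
For all~$c\in C^2(I)$, we have
\begin{equation}\label{eq:PS}
PSc=\tfrac14SPc+i\alpha Dc.
\end{equation}
If moreover~$c(\pm1)=0$, then~$Sc(\pm1)=0$ and
\begin{equation}\label{eq:QS}
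Q(Sc)=Q(c)+\|Dc\|^2.
\end{equation}
\end{theorem}

So~$S$ increases the indefinite form~$Q$. On functions vanishing at~$\pm1$, this form has one positive direction for each Dirichlet eigenvalue~$(k\pi/2)^2$ below~$\alpha^2$, which explains both the threshold~$\pi/2$ and the number~$N$. Counting unstable eigenvalues through the signature of a monotone form is a classical idea, found in the inertia theorems for matrices~\cite{Stein,OS}. What is new here is the existence of such a form for~$S$.

\section{Proof of Theorem~\ref{th:identity}}

By~\eqref{eq:def-S}, we have~$Sc(x)=2f_-(y)$ with~$y=(x-1)/2$. If~$h$ is even or odd, the function~$x\mapsto h((x-1)/2)$ has the same norm as~$h$. Therefore~$\|Dc\|=\|f_+'-2i\alpha f_-\|$, and for~$c$ of class~$C^m$,
\begin{equation}\label{eq:derivs}
\|(Sc)^{(m)}\|=2^{1-m}\|f_-^{(m)}\|\leq2^{1-m}\|f^{(m)}\|.
\end{equation}
In particular~$S$ has norm at most~$2$ on~$L^2(I)$.

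We have~$\e^{i\alpha y}Pc(y)=f''(y)-2i\alpha f'(y)$, and the odd part of this function is~$f_-''-2i\alpha f_+'$. Hence
$$ SPc(x)=2f_-''(y)-4i\alpha f_+'(y),\qquad PSc(x)=\tfrac12f_-''(y)+2\alpha^2f_-(y), $$
which gives~\eqref{eq:PS}.

The boundary values of~$Sc$ are
\begin{equation}\label{eq:boundary}
Sc(1)=0,\qquad Sc(-1)=\e^{-i\alpha}c(-1)-\e^{i\alpha}c(1).
\end{equation}
Assume that~$c(\pm1)=0$. Then~$Sc$, $f_+$ and~$f_-$ vanish at~$\pm1$. By parity and an integration by parts,
$$ \langle f',f\rangle=\langle f_+',f_-\rangle+\langle f_-',f_+\rangle=2i\Im\langle f_+',f_-\rangle. $$
Since~$\|c\|=\|f\|$ and~$\|c'\|=\|f'-i\alpha f\|$, we obtain
\begin{align*}
Q(c)&=-\|f'\|^2+2\alpha\Im\langle f',f\rangle\\
&=-\|f_-'\|^2-\|f_+'\|^2+4\alpha\Im\langle f_+',f_-\rangle\\
&=4\alpha^2\|f_-\|^2-\|f_-'\|^2-\|f_+'-2i\alpha f_-\|^2.
\end{align*}
By~\eqref{eq:derivs}, the last line is~$Q(Sc)-\|Dc\|^2$. This proves~\eqref{eq:QS}.

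\section{Proof of Theorem~\ref{th:count}}

Let~$\cA_0=\{c\in\cA:\ c(\pm1)=0\}$. By~\eqref{eq:boundary} this subspace is invariant, and~$S$ acts on the two-dimensional quotient~$\cA/\cA_0$ with eigenvalues~$0$ and~$\e^{-i\alpha}$. Since~$S$ is compact, there is a decomposition into closed invariant subspaces
$$ \cA_0=\cU\oplus\cC\oplus\cV, $$
corresponding to the parts of the spectrum outside, on and inside the unit circle. The spaces~$\cU$ and~$\cC$ are finite-dimensional, and~$S^n\to0$ on~$\cV$. We let~$R$ be the inverse of the restriction of~$S$ to~$\cU$, so that~$R^n\to0$.

For~$k\geq1$, put
$$ \phi_k(x)=\sin\Big(\frac{k\pi}2(x-1)\Big),\qquad\mu_k=\alpha^2-\frac{k^2\pi^2}4. $$
The functions~$\phi_k$ belong to~$\cA_0$ and form an orthonormal basis of~$L^2(I)$, and~$\mu_k>0$ if and only if~$k\leq N$. Let~$\Phi$ be the span of~$\phi_1,\dotsc,\phi_N$. For~$c\in\cA_0$, we have
\begin{equation}\label{eq:parseval}
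Q(c)=\sum_{k\geq1}\mu_k|\langle c,\phi_k\rangle|^2,\qquad\|Pc\|^2=\sum_{k\geq1}\mu_k^2|\langle c,\phi_k\rangle|^2,
\end{equation}
and by~\eqref{eq:PS},
\begin{equation}\label{eq:P-contract}
\|PSc\|\leq\tfrac12\|Pc\|+\alpha\|Dc\|.
\end{equation}
The kernel of~$P$ in~$\cA_0$ is~$K:=\cA_0\cap\C\sigma$. It has dimension~$1$ if~$2\alpha/\pi$ is an integer, and is trivial otherwise. By~\eqref{eq:parseval}, adding an element of~$K$ to~$c$ does not change~$Q(c)$.

\begin{lemma}\label{lem:U}
The form~$Q$ is positive definite on~$\cU$. For~$c\in\cU$, we have
$$ \|c'\|\leq\alpha\|c\|,\qquad Q(Rc)\leq Q(c),\qquad\|Pc\|^2\leq\tfrac43\alpha^2Q(c). $$
\end{lemma}

\begin{proof}
Iterating~\eqref{eq:QS} and~\eqref{eq:P-contract}, and using~$R^n\to0$, we get
$$ Q(c)=\sum_{n\geq1}\|DR^nc\|^2,\qquad\|Pc\|\leq\alpha\sum_{n\geq1}2^{1-n}\|DR^nc\|. $$
The three inequalities follow, the last one by Cauchy--Schwarz. If~$Q(c)=0$, then~$c\in K$. But~$K\subset\cC$ by~\eqref{eq:sigma}, so~$c=0$.
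\end{proof}

\begin{lemma}\label{lem:C}
We have~$\cC=K$, and~$Q\leq0$ on~$\cC\oplus\cV$.
\end{lemma}

\begin{proof}
Suppose that~$c\in\cA_0$, $|\lambda|=1$ and~$Sc-\lambda c\in K$. Then~$Q(Sc)=Q(c)$, so~$Dc=0$ by~\eqref{eq:QS}. Now~\eqref{eq:P-contract} gives~$\|Pc\|=\|PSc\|\leq\frac12\|Pc\|$, that is,~$c\in K$. By induction on~$m$, the kernel of~$(S-\lambda)^m$ in~$\cA_0$ is contained in~$K$. Hence~$\cC=K$.

If~$c\in\cC$ and~$v\in\cV$, then~$Q(c+v)=Q(v)\leq Q(S^nv)$ for all~$n$. The right-hand side tends to~$0$, since~$Q$ is continuous on~$\cA$.
\end{proof}

By~\eqref{eq:parseval} and Lemma~\ref{lem:U}, no non-zero element of~$\cU$ is orthogonal to~$\Phi$. The orthogonal projection from~$\cU$ to~$\Phi$ is therefore injective, and~$\dim\cU\leq N$. On the other hand,~$Q$ is positive definite on~$\Phi$, so that~$\Phi\cap(\cC\oplus\cV)=\{0\}$ by Lemma~\ref{lem:C}, and~$\dim\cU\geq N$. Thus
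$$ \dim\cU=N. $$
Together with~$\cC=K$ and the action on~$\cA/\cA_0$, this proves all of Theorem~\ref{th:count} except~\eqref{eq:explicit}.

To prove~\eqref{eq:explicit}, assume~$N\geq1$, write~$\rho=\rho(\alpha)$, and regard~$\cU$ as a Hilbert space with norm~$Q^{1/2}$. Choose an orthonormal basis~$(u_j)$ in which~$R$ is triangular. The diagonal entries are the~$\lambda_j^{-1}$, so~$Q(Ru_j)\geq\rho^{-2}$. For a linear map~$B:\cU\to L^2(I)$, let~$\|B\|_\HS^2=\sum_j\|Bu_j\|^2$. By~\eqref{eq:QS},
$$ \|DR\|_\HS^2=\sum_{j=1}^N\big(1-Q(Ru_j)\big)\leq N(1-\rho^{-2})\leq2N\log\rho. $$
Since~$R$ is a contraction, we have~$\|PR\|_\HS\leq\|P\|_\HS$. Hence~\eqref{eq:P-contract} yields~$\|P\|_\HS\leq\frac12\|P\|_\HS+\alpha\|DR\|_\HS$, and so
\begin{equation}\label{eq:HS}
\|P\|_\HS^2\leq8\alpha^2N\log\rho.
\end{equation}

Let~$k\leq N$. The projection from~$\cU$ to~$\Phi$ is bijective, so some~$c\in\cU$ projects to~$\phi_k$. It satisfies~$\langle c,\phi_k\rangle=1$, and~$Q(c)\leq\mu_k$ by~\eqref{eq:parseval}. The linear form~$\langle\cdot,\phi_k\rangle$ on~$\cU$ thus has norm at least~$\mu_k^{-1/2}$. Using~\eqref{eq:parseval} again, and the concavity of~$k\mapsto\mu_k$, we find
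$$ \|P\|_\HS^2\geq\sum_{k=1}^N\mu_k^2\sum_{j=1}^N|\langle u_j,\phi_k\rangle|^2\geq\sum_{k=1}^N\mu_k\geq\frac{N\mu_1}2. $$
Comparing with~\eqref{eq:HS} gives~$\log\rho\geq\mu_1/(16\alpha^2)$, which is~\eqref{eq:explicit}.

\section{Proof of Theorem~\ref{th:large}}

In this section~$\alpha$ is large, implied constants are absolute, and~$\cU$ carries the norm of~$L^2(I)$. We will show that~$S/\sqrt2$ is almost isometric on a subspace of~$\cU$ of small codimension. This alone would say little about eigenvalues, because a single very small singular value can make all of them small. The first lemma rules this out.

\begin{lemma}\label{lem:inverse}
For~$c\in\cU$ and~$n\geq0$, we have~$\|R^nc\|\leq(1+7\alpha n)\|c\|$.
\end{lemma}

\begin{proof}
Since~$c(1)=0$, variation of constants gives~$c=\alpha^{-1}c'(1)\sigma+h$, where
$$ h(x)=\frac1\alpha\int_1^x\sin(\alpha(x-t))\,Pc(t)\,\dd t,\qquad\|h\|\leq\frac2\alpha\|Pc\|. $$
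By~\eqref{eq:sigma} and Lemma~\ref{lem:U},
$$ \|Sc-\e^{-i\alpha}c\|=\|Sh-\e^{-i\alpha}h\|\leq3\|h\|\leq7\,Q(c)^{1/2}. $$
We apply this to~$R^nc$, for which~$Q(R^nc)\leq Q(c)\leq\alpha^2\|c\|^2$. We get~$\|R^nc\|\leq\|R^{n-1}c\|+7\alpha\|c\|$ for~$n\geq1$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:growth}
For~$c\in\cU$, $x\in I$ and~$-2\leq y\leq2$, we have~$|c(x+iy)|\ll\alpha^4\e^{\alpha|y|}\|c\|$.
\end{lemma}

\begin{proof}
Define a norm on~$\cU$ by~$\|c\|_*=\sup_{n\geq0}(2/3)^n\|R^nc\|$. Then~$\|Rc\|_*\leq\frac32\|c\|_*$, and~$\|c\|\leq\|c\|_*\ll\alpha\|c\|$ by Lemma~\ref{lem:inverse}. Let
$$ \beta_m=\alpha^{-m}\sup\{\|c^{(m)}\|:\ c\in\cU,\ \|c\|_*\leq1\}. $$
These numbers are finite, and~$\beta_0,\beta_1\leq1$ by Lemma~\ref{lem:U}. Writing~$c=S(Rc)$, we deduce from~\eqref{eq:derivs} and the Leibniz rule that
$$ \beta_m\leq3\cdot2^{-m}\sum_{j=0}^m\binom mj\beta_j. $$
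For~$m\geq2$ the coefficient of~$\beta_m$ on the right is at most~$3/4$, so this bounds~$\beta_m$ in terms of its predecessors. In particular~$\beta_m\ll1$ for~$m\leq7$. For~$m\geq8$, we have
$$ 3\cdot2^{-m}\sum_{j=0}^m\binom mj(j+1)^2=\tfrac34(m+1)(m+4)\leq(m+1)^2, $$
and so~$\beta_m\ll(m+1)^2$ for all~$m$ by induction.

Since~$\sup_I|g|\ll\|g\|+\|g'\|$, it follows that~$|c^{(m)}(x)|\ll(m+1)^2\alpha^{m+2}\|c\|$ on~$I$. The function~$c$ is entire, and its Taylor series at~$x$ gives
$$ |c(x+iy)|\ll\alpha^2(1+\alpha|y|)^2\e^{\alpha|y|}\|c\|, $$
as required.
\end{proof}

For a function~$c$ on~$I$, write~$\hat c(\xi)=\int_Ic(x)\e^{-i\xi x}\dd x$.

\begin{lemma}\label{lem:local}
There is a subspace~$\cU'\subset\cU$ of codimension~$O((\log\alpha)^2)$ such that, for all~$c\in\cU'$,
$$ \int_{|\xi|\geq\alpha}|\hat c(\xi)|^2\dd\xi\ll\frac{\|c\|^2}{\alpha^2},\qquad\sum_{k>N}|\langle c,\phi_k\rangle|^2\ll\frac{\|c\|^2}{\alpha^2}. $$
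\end{lemma}

\begin{proof}
Let~$m=\lceil25\log\alpha\rceil$ and~$t_j=(3/4)^j$, so that~$t_m\leq\alpha^{-7}$. Let~$\cU'$ consist of those~$c\in\cU$ which vanish to order at least~$m$ at all the points
$$ \pm(1-t_j)\pm it_j\qquad(0\leq j<m). $$
Its codimension is at most~$4m^2$.

Let~$c\in\cU'$ and~$\xi\leq-\alpha$. By Lemma~\ref{lem:growth}, the function~$F(z)=c(z)\e^{-i\xi z}$ is bounded by some~$M\ll\alpha^4\|c\|$ on the square~$\{|\Re z|\leq1,\ 0\leq\Im z\leq2\}$. For~$0\leq j<m$, this square contains the disc of radius~$t_j$ centred at~$\pm(1-t_j)+it_j$. By the Schwarz lemma,~$|F|\leq2^{-m}M$ on the concentric disc of radius~$t_j/2$, which contains the points~$\pm(1-t)+it$ with~$t_{j+1}\leq t\leq t_j$.

We now move the contour in~$\hat c(\xi)=\int_IF$ to the broken line joining~$-1$, $i$ and~$1$. On this line~$|F|\leq2^{-m}M$, except on two segments of length~$\sqrt2\,t_m$. Hence~$|\hat c(\xi)|\ll t_mM$. For~$\xi\geq\alpha$ we argue in the same way in the lower half-plane. Thus
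$$ |\hat c(\xi)|\ll\alpha^{-3}\|c\|\qquad(|\xi|\geq\alpha). $$
An integration by parts and Lemma~\ref{lem:U} also give~$|\hat c(\xi)|\ll\alpha\|c\|/|\xi|$. We use the former bound for~$|\xi|\leq\alpha^4$ and the latter for~$|\xi|>\alpha^4$, and obtain the first estimate. The second follows likewise, because~$|\langle c,\phi_k\rangle|\leq|\hat c(k\pi/2)|+|\hat c(-k\pi/2)|$, and~$k\pi/2\geq\alpha$ for~$k>N$.
\end{proof}

We can now prove~\eqref{eq:moduli}. Let~$c\in\cU'$ and~$f(y)=\e^{i\alpha y}c(y)$. By~\eqref{eq:derivs} and Plancherel's formula,
$$ \|Sc\|^2=\int_I|f(y)-f(-y)|^2\dd y=2\|c\|^2-\frac1\pi\Re\int_\R\hat c(\xi-\alpha)\,\overline{\hat c(-\xi-\alpha)}\,\dd\xi. $$
For each~$\xi$, one of the numbers~$\pm\xi-\alpha$ is at most~$-\alpha$. By Cauchy--Schwarz and Lemma~\ref{lem:local}, we deduce that~$\|Sc\|^2=(2+O(1/\alpha))\|c\|^2$ on~$\cU'$.

Let~$s_1,\dotsc,s_N$ be the singular values of~$S:\cU\to\cU$. By the min-max principle, all but~$O((\log\alpha)^2)$ of them are~$\sqrt2+O(1/\alpha)$. By Lemma~\ref{lem:inverse}, all of them lie in~$[(1+7\alpha)^{-1},2]$. Weyl's inequalities~\cite{Weyl} state that the sequence~$(\log|\lambda_j|)$ is majorized by~$(\log s_j)$, with equal sums. Applying the convex function~$t\mapsto|t-\log\sqrt2|$, we get
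$$ \sum_{j=1}^N\Big|\log\frac{|\lambda_j|}{\sqrt2}\Big|\leq\sum_{j=1}^N\Big|\log\frac{s_j}{\sqrt2}\Big|\ll(\log\alpha)^3. $$
Since~$1<|\lambda_j|\leq2$, this proves~\eqref{eq:moduli}. The lower bound in~\eqref{eq:radius} follows, as~$N\gg\alpha$.

For the remaining assertions we expand the iterates of~$S$. For~$n\geq1$,
\begin{equation}\label{eq:words}
S^nc(x)=\sum_{w\in\{+,-\}^n}\theta_w\,\e^{i\xi_wx}\,c(\psi_w(x)),
\end{equation}
where~$|\theta_w|=1$, the maps~$\psi_w$ are affine with slope~$\pm2^{-n}$, the intervals~$\psi_w(I)$ tile~$I$, and~$\xi_w$ runs once through each odd multiple of~$2^{-n}\alpha$ in~$(-\alpha,\alpha)$. This follows by induction, since~$S$ turns a term of frequency~$\xi$ into two terms of frequencies~$\pm(\xi+\alpha)/2$.

The upper bound in~\eqref{eq:radius} comes from the almost orthogonality of these terms, as in~\cite{Tsujii,Faure}. Choose~$n$ with~$2^n\leq\alpha<2^{n+1}$, and let~$c\in\cU$. Extend each~$c\circ\psi_w$ from~$I$ to a function~$G_w\in H^1(\R)$ by a fixed bounded extension operator, and let~$\hat G_w$ be its Fourier transform on~$\R$. The~$\xi_w$ are~$2$-separated, so that~$\sum_w(1+|\xi-\xi_w|^2)^{-1}\ll1$ for all~$\xi$. By Plancherel's formula and Cauchy--Schwarz,
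\begin{align*}
\|S^nc\|^2&\ll\int_\R\Big(\sum_w|\hat G_w(\xi-\xi_w)|\Big)^2\dd\xi\ll\sum_w\|G_w\|_{H^1(\R)}^2\\
&\ll2^n\|c\|^2+2^{-n}\|c'\|^2\ll2^n\|c\|^2,
\end{align*}
where the last step uses Lemma~\ref{lem:U}. Taking for~$c$ an eigenfunction, we obtain~$\rho(\alpha)^{2n}\ll2^n$. Since~$n\gg\log\alpha$, this completes the proof of~\eqref{eq:radius}.

Finally, let~$\Pi$ and~$\Pi_0$ be the orthogonal projections of~$L^2(I)$ on~$\cU$ and~$\Phi$. Both have rank~$N$. Computing~$\tr(\Pi_0\Pi)$ in an orthonormal basis of~$\cU$ which extends one of~$\cU'$, we deduce from Lemma~\ref{lem:local} that
$$ \tr\big((\Pi-\Pi_0)^2\big)=2N-2\tr(\Pi_0\Pi)\ll(\log\alpha)^2. $$
As~$\Pi-\Pi_0$ has rank at most~$2N$, its trace norm is~$O(\sqrt\alpha\log\alpha)$. Hence, for any~$n\geq1$,
$$ \sum_{j=1}^N\lambda_j^n=\tr(S^n\Pi)=\sum_{k=1}^N\langle S^n\phi_k,\phi_k\rangle+O(2^n\sqrt\alpha\log\alpha). $$
Writing the sines as sums of exponentials in~\eqref{eq:words}, we have
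$$ |\langle S^n\phi_k,\phi_k\rangle|\ll\sum_w\sum_{\pm,\pm}\Big(1+\Big|\xi_w\pm(1\pm2^{-n})\frac{k\pi}2\Big|\Big)^{-1}, $$
and the sum of this over~$k\leq N$ is~$O(2^n\log\alpha)$. Thus~$\frac1N\sum_j\lambda_j^n\to0$ as~$\alpha\to\infty$, for each fixed~$n\geq1$. The measures~$\frac1N\sum_j\delta_{\lambda_j}$ are supported in~$\{|\lambda|\leq2\}$, and by~\eqref{eq:moduli} any weak limit~$\nu$ of them is carried by~$\{|\lambda|=\sqrt2\}$. Since~$\int\lambda^n\dd\nu=0$ for all~$n\geq1$, the measure~$\nu$ is uniform. Theorem~\ref{th:large} is proved.

\section{Proof of Theorem~\ref{th:diffusion}}

Let~$\|\cdot\|_p$ denote the norm of~$L^p(I)$, and let~$W$ be the space of absolutely continuous functions on~$I$, with norm~$\|g\|_W=\|g\|_1+\|g'\|_1$. It embeds compactly in~$L^1(I)$. For~$g\in W$, we have
\begin{equation}\label{eq:S-W}
\|g\|_\infty\leq\|g'\|_1+\tfrac12\|g\|_1,\qquad\|Sg\|_1\leq2\|g\|_1,\qquad\|(Sg)'\|_1\leq\|g'\|_1+\alpha\|g\|_1.
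\end{equation}
For~$\eps\geq0$, let~$L_\eps=SH_\eps$. This is the adjoint of~$H_\eps T_\alpha$, and~$L_0=S$.

\begin{lemma}\label{lem:LY}
For~$\eps\geq0$, $n\geq0$ and~$g\in W$, we have
\begin{align}
\|L_\eps^ng\|_1&\leq2^n\|g\|_1,\label{eq:LY1}\\
\|L_\eps^ng\|_W&\leq(1+2n)\|g\|_W+(\alpha+2)2^n\|g\|_1,\label{eq:LY2}\\
\|L_\eps g-L_0g\|_1&\ll\sqrt\eps\,\|g\|_W.\label{eq:LY3}
\end{align}
\end{lemma}

\begin{proof}
For~$\eps=0$ this follows from~\eqref{eq:S-W}, so let~$\eps>0$. Extend~$g$ to a function~$\tilde g$ on~$\R$ by odd reflections, by even reflections or by periodicity, according to the boundary condition. Then~$H_\eps g$ is the restriction to~$I$ of the convolution of~$\tilde g$ with the Gaussian density of variance~$2\eps$. In particular~$\|H_\eps g\|_1\leq\|g\|_1$, which gives~\eqref{eq:LY1}. The function~$\tilde g$ has period~$4$ and variation~$O(\|g\|_W)$ over a period. Hence~$\|\tilde g(\cdot-t)-g\|_1\ll|t|\,\|g\|_W$, which gives~\eqref{eq:LY3}.

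The jumps of~$\tilde g$ are located at the odd integers and have size at most~$2\|g\|_\infty$. Differentiating the convolution, we get
\begin{equation}\label{eq:H-W}
\|(H_\eps g)'\|_1\leq\|g'\|_1+2\|g\|_\infty.
\end{equation}
In the Neumann case there are no jumps, and the last term can be omitted.

To control this term, we compare~$L_\eps$ with a positive operator. Let~$H_\eps^{\rm Neu}$ be the Neumann semigroup, and define
$$ M_\eps g(x)=H_\eps^{\rm Neu}g\Big(\frac{x-1}2\Big)+H_\eps^{\rm Neu}g\Big(\frac{1-x}2\Big). $$
We claim that~$|L_\eps g|\leq M_\eps|g|$ pointwise. In the Dirichlet and Neumann cases, this holds because~$|H_\eps g|\leq H_\eps^{\rm Neu}|g|$. In the periodic case, let~$h$ be the even part of~$|g|$. Its extensions by periodicity and by even reflections coincide, so that with~$y=(x-1)/2$,
$$ |L_\eps g(x)|\leq2H_\eps h(y)=2H_\eps^{\rm Neu}h(y)=M_\eps|g|(x). $$
Now~$\|M_\eps g\|_1\leq2\|g\|_1$ and~$\|(M_\eps g)'\|_1\leq\|g'\|_1$ for all~$g\in W$, and~$\|\,|g|'\|_1\leq\|g'\|_1$. By the first inequality in~\eqref{eq:S-W},
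$$ \|L_\eps^ng\|_\infty\leq\big\|M_\eps^n|g|\big\|_\infty\leq\|g'\|_1+2^{n-1}\|g\|_1. $$
Combining this with~\eqref{eq:S-W}, \eqref{eq:LY1} and~\eqref{eq:H-W}, we obtain
$$ \|(L_\eps^{n+1}g)'\|_1\leq\|(L_\eps^ng)'\|_1+2\|g'\|_1+(\alpha+1)2^n\|g\|_1, $$
and~\eqref{eq:LY2} follows by summation.
\end{proof}

We use the theorems of Hennion~\cite{Hennion} and of Keller and Liverani~\cite[Theorem~1 and Corollary~1]{KL} in the following form. Let~$0<a<2$. Suppose that, uniformly in~$\eps$, $n$ and~$g$,
$$ \|L_\eps^ng\|_1\leq C2^n\|g\|_1,\qquad\|L_\eps^ng\|_W\leq Ca^n\|g\|_W+C2^n\|g\|_1, $$
and that~$\|L_\eps-L_0\|_{W\to L^1}\to0$ as~$\eps\to0$. Then the spectrum of each~$L_\eps$ on~$W$ consists, in the region~$\{|\lambda|>a\}$, of isolated eigenvalues of finite multiplicity. Moreover, if~$r>a$ and~$L_0$ has no eigenvalue of modulus~$r$, then the eigenvalues of~$L_\eps$ in~$\{|\lambda|>r\}$ converge, with their multiplicities, to those of~$L_0$. By Lemma~\ref{lem:LY}, this applies for every~$a\in(1,2)$.

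It remains to compare the spectra on the different spaces. The space~$\cA$ is continuously and densely embedded in~$W$. Let~$|\lambda|>1$, and consider the spectral projections of~$S$ at~$\lambda$ on~$\cA$ and on~$W$. They are given by the same contour integral, so they agree on~$\cA$. They have finite rank, so by density they have the same range. The eigenvalues of~$L_0$ on~$W$ of modulus greater than~$1$ are therefore exactly~$\lambda_1,\dotsc,\lambda_N$.

For~$\eps>0$, the operator~$L_\eps$ maps~$L^2(I)$ boundedly into~$C^2(I)$. It is thus compact on both~$L^2(I)$ and~$W$, with the same non-zero eigenvalues and multiplicities. Taking adjoints, and noting that~$\e^{-\eps}\to1$, we obtain the first assertion of Theorem~\ref{th:diffusion}.

If~$\alpha>\pi/2$, then~$N\geq1$ and we conclude that~$\rho(\alpha,\eps)\to\rho(\alpha)>1$. If~$\alpha\leq\pi/2$, then~$N=0$ and every~$r>1$ is admissible, so that~$\limsup_{\eps\to0}\rho(\alpha,\eps)\leq1$. This completes the proof.

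\end{document}
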